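\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{example}{\begin{trivlist}
\item[\hskip \labelsep {\bf Example}]}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}
\item[\hskip \labelsep {\bf Remark}]}{\end{trivlist}}

\begin{document}
\title[Convexity of the put boundary in models with jumps]
{Convexity of the American put boundary in models with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shape of the exercise boundary of the American put in exponential L\'evy models.
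If the stock jumps only downwards, and the jumps have a monotone density when the stock is used as
numeraire, then the boundary is a convex, and even log-convex, function of time for every volatility
and every positive interest rate. Infinite activity is allowed, and no Brownian part is needed.
For models with time-dependent parameters we show that this condition on the jumps is necessary and
sufficient for the corresponding inequality between boundaries to hold for all term structures.
We also prove that in every jump-diffusion with upward jumps, including the models of Merton and Kou,
the boundary fails to be convex for an interval of constant interest rates.
\end{abstract}

\maketitle

\section{Introduction}
Convexity is behind much of what is known about option prices that cannot be computed explicitly.
For models with jumps, Ekstr\"om and Tysk \cite{ET1} found conditions under which European and American
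claims with convex pay-offs have prices that are convex in the stock price, and they deduced that such prices
increase with the volatility and with the size and intensity of the jumps; see also \cite{BR}, \cite{BG}
and \cite{ET2}. For the American put, convexity in the stock price shows that the option should be exercised
when the stock falls below a critical level. It does not tell how this level, the exercise boundary,
bends as maturity approaches. In the Black-Scholes model without dividends the boundary is a convex function
of time. This was proved by Ekstr\"om \cite{E} and by Chen, Chadam, Jiang and Zheng \cite{CCJZ}, with methods
going back to the work of Friedman and Jensen \cite{FJ} on the Stefan problem. The property is delicate:
Chen, Cheng and Chadam \cite{CCC} showed that it is lost if the stock pays dividends at a rate slightly above
the interest rate.

In this paper we ask which jumps are compatible with a convex boundary. A good deal is known about the
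boundary in models with jumps. Its continuity and its limit at maturity are treated in \cite{P} and \cite{LM1},
its differentiability for jump-diffusions in \cite{YJB} and \cite{BX}, and its asymptotics near maturity in
\cite{LM2} and \cite{FG}. We are not aware, however, of any earlier convexity theorem for L\'evy models
other than that of Black and Scholes. One obstacle is that the sign changes and level curves of a solution
can be controlled for a parabolic equation in one space variable, but not for an equation with an integral term.

Our main result, Theorem~\ref{convex}, is that the logarithm of the boundary is convex whenever the L\'evy
measure $\nu$ of the log-price satisfies
\begin{itemize}
\item[(J)] $\nu((0,\infty))=0$, and $e^y\nu(dy)$ has a non-decreasing density on $(-\infty,0)$.
\end{itemize}
There is no restriction on the volatility, on the positive interest rate or on the activity of the jumps.
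Condition (J) holds if all jumps are downwards and $\nu$ has a density which decreases with the size of the jump.
It thus covers jump-diffusions with exponential or hyperexponential crashes, the finite moment log-stable model
of Carr and Wu \cite{CW}, and the one-sided tempered stable, gamma and inverse Gaussian models.
With $\nu=0$ we obtain a short new proof of the Black-Scholes result.

Convexity is derived from an inequality between the boundaries of two puts with different maturities, which
remains valid when the interest rate, the volatility and the jump intensity depend on time. In this form the
question has a complete answer: the inequality holds for all term structures {\em if and only if} (J) holds,
see Theorem~\ref{iff}. Neither part of (J) can simply be dropped for constant parameters either.
The boundary is never convex in the Poisson model with downward jumps of a fixed size, and
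in {\em every} jump-diffusion with upward jumps there is an interval of interest rates for which it is not
convex, see Theorem~\ref{up}. We do not claim that the monotonicity in (J) is necessary for an individual model
with constant parameters, and dividends are not treated.

The proof of the main result uses no regularity of the price or of the boundary. We compare one put with all
rescalings of another, and we keep track of the monotonicity of the positive part of the difference.
This property survives early exercise because the price is convex in the stock price, and it survives the
jumps because of (J). The idea of comparing a solution with all translates of another
goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. The resulting ordering is a multiplicative version
of Jewitt's location independent risk order \cite{J}, whose behaviour under convolution with log-concave
densities is studied in \cite{HCY}. As in \cite{ET1}, we pass to American options through Bermudan ones.

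Section~\ref{model} describes the model, and Section~\ref{approx} contains the approximation result that we need.
The main theorems are proved in Section~\ref{convexity}. In Section~\ref{monotonicity} the same ordering is
used to bound the effect of a mis-specified model. The necessity of (J) is shown in Section~\ref{necessity},
and Section~\ref{upward} deals with upward jumps.

\section{The financial model}
\label{model}

The market consists of a bank account with deterministic interest rate $r(t)$ and a stock which pays no dividends.
We work under a fixed martingale measure. Let $W$ be a Brownian motion, let $N$ be an independent Poisson random
measure on $[0,\infty)\times\R$ with intensity $\lambda(t)\,dt\,\nu(dy)$, and let $\tilde N$ be the compensated
measure. The stock price solves
\begin{equation}
\label{X}
dX=X(t-)\Big(r(t)\,dt+\sigma(t)\,dW+\int_\R(e^y-1)\,\tilde N(dt,dy)\Big).
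\end{equation}
The following assumptions are in force throughout.
\begin{itemize}
\item[(M1)] The functions $r$, $\sigma$ and $\lambda$ are non-negative, measurable and locally bounded.
\item[(M2)] $\nu(\{0\})=0$, $\int\min\{1,y^2\}\,\nu(dy)<\infty$ and $\int_1^\infty e^y\,\nu(dy)<\infty$.
\end{itemize}
We call a triple $(r,\sigma,\lambda)$ as in (M1) a term structure. For $t\leq s$, put
\[D(t,s)=\exp\Big(-\int_t^s r(v)\,dv\Big),\qquad M(t,s)=D(t,s)\frac{X(s)}{X(t)}.\]
Then $M(t,\cdot)$ is a positive martingale with mean one, independent of the past at time $t$.
Let $\mu_{t,s}$ be the law of the log-return when the stock is used as numeraire, that is
\[\mu_{t,s}(A)=E\big[M(t,s)\,1_{\{\ln (X(s)/X(t))\in A\}}\big].\]
By the L\'evy-Khintchine formula, $\mu_{t,s}$ is infinitely divisible with Gaussian variance
$\int_t^s\sigma^2(v)\,dv$ and L\'evy measure $\big(\int_t^s\lambda(v)\,dv\big)e^y\nu(dy)$.

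The price at time $t$ of an American put with strike $K>0$ and maturity $T$ is $u(X(t),t,T)$, where
\begin{equation}
\label{price}
u(x,t,T)=\sup_{t\leq\gamma\leq T}E\big(KD(t,\gamma)-xM(t,\gamma)\big)^+
\end{equation}
and $\gamma$ ranges over stopping times. It is clear from (\ref{price}) that $u$ is convex and non-increasing in
$x\geq 0$, that it is non-decreasing in $T$, and that $(K-x)^+\leq u\leq K$. We mostly work with
\[U(x,t,T)=u(x,t,T)+x-K.\]
This function is convex and non-negative, and it vanishes at $x=0$. Its zeros therefore form an interval
$[0,b(t,T)]\subset[0,K]$. The function $b$ is the exercise boundary.

When the parameters are constant, all these quantities depend on $t$ and $T$ only through the time to maturity
$\tau=T-t$. We then write $u(x,\tau)$, $U(x,\tau)$ and $\beta(\tau)=b(t,t+\tau)$. The function $\beta$ is
non-increasing. If $r>0$, then it is strictly positive, see \cite{LM1} or Section~2.4 in \cite{LM2}
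(if $X$ is deterministic, then $\beta\equiv K$).

\section{Approximation of the value function}
\label{approx}

In this section we express $U$ as a limit of iterates of two elementary operations.

\begin{definition}
By $\cC$ we denote the set of convex functions $f:[0,\infty)\to[0,\infty)$ such that $f(0)=0$ and
$f(x)/x\to1$ as $x\to\infty$. The largest zero of $f\in\cC$ is denoted $b_f$.
\end{definition}

If $f\in\cC$, then $f(x)/x$ is non-decreasing with values in $[0,1]$. Note that $U(\cdot,t,T)\in\cC$.
For $t\leq s$ we define
\[\cE_{t,s}f(x)=D(t,s)\,Ef\big(xX(s)/X(t)\big),\qquad
\cS_{t,s}f=\big(\cE_{t,s}f-K(1-D(t,s))\big)^+.\]
By the definition of $\mu_{t,s}$,
\begin{equation}
\label{share}
\frac{\cE_{t,s}f(x)}{x}=\int_\R\frac{f(xe^y)}{xe^y}\,\mu_{t,s}(dy).
\end{equation}
Both operators map $\cC$ into itself. They preserve pointwise inequalities, they do not increase distances in the
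supremum norm, and they commute with the dilations $f\mapsto f(a\,\cdot)$, $a>0$.
For a partition $\pi$ given by $t=t_0<\dots<t_n=s$ we write
\[\cS_\pi=\cS_{t_0,t_1}\cdots\cS_{t_{n-1},t_n},\qquad \vert\pi\vert=\max_i\int_{t_{i-1}}^{t_i}r(v)\,dv.\]

\begin{lemma}
\label{bermuda}
Let $t<s\leq T$, and let $\pi$ be a partition of $[t,s]$. Then
\[\big\Vert U(\cdot,t,T)-\cS_\pi U(\cdot,s,T)\big\Vert_\infty\leq K\vert\pi\vert.\]
\end{lemma}

\begin{proof}
Suppose first that $s=T$. Let $u_i$ be the price at time $t_i$ of the Bermudan put which may be exercised at the
points of $\pi$, and let $U_i(x)=u_i(x)+x-K$. Backward induction gives $u_n(x)=(K-x)^+$ and
$u_{i}(x)=\max\{K-x,\cE_{t_i,t_{i+1}}u_{i+1}(x)\}$. Since $\cE_{t_i,t_{i+1}}$ maps the function $x-K$ to
$x-KD(t_i,t_{i+1})$, this reads $U_i=\cS_{t_i,t_{i+1}}U_{i+1}$. Hence $U_0=\cS_\pi U(\cdot,T,T)$.

Clearly $u_0\leq u(\cdot,t,T)$. Given a stopping time $\gamma$, let $\gamma'$ be the first point of $\pi$ with
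$\gamma'\geq\gamma$. As $\gamma'$ is known at time $\gamma$, optional sampling and Jensen's inequality yield
\begin{eqnarray*}
E\big(KD(t,\gamma')-xM(t,\gamma')\big)^+ &\geq& E\big(KD(t,\gamma')-xM(t,\gamma)\big)^+\\
&\geq& E\big(KD(t,\gamma)-xM(t,\gamma)\big)^+-K\vert\pi\vert.
\end{eqnarray*}
This settles the case $s=T$. If $s<T$, take a partition $\pi'$ of $[s,T]$, apply the first case to $\pi'$ and to
$\pi\cup\pi'$, and let $\vert\pi'\vert\to0$, using that $\cS_\pi$ does not increase distances.
\end{proof}

\begin{remark}
The only properties of the stock used in this section are that its returns over disjoint intervals are independent
and that its discounted price is a martingale.
\end{remark}

\section{Convexity of the exercise boundary}
\label{convexity}

We now turn to the shape of the boundary. The simplest model with jumps shows that some condition is needed even
if all jumps are downwards.

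\begin{example}
{\bf (A boundary which is not convex.)}
Let $K=1$ and $\sigma=0$, let $r,\lambda>0$ be constants, and let $\nu$ be a unit mass at $-\delta<0$.
Put $k=r+\lambda$. Between jumps $\ln X$ grows at the rate $d=k-\lambda e^{-\delta}>r$. Nothing is gained by
exercising out of the money before maturity, so
\[U(x,\tau)=\sup_{\gamma\leq\tau}E_x\Big[e^{-r\tau}(X(\tau)-1)^+1_{\{\gamma=\tau\}}-\int_0^\gamma re^{-rs}\,ds\Big],\]
where the index indicates that $X(0)=x$. Let $V(\xi,\tau)=e^{k\tau}U(e^{\xi-d\tau},\tau)$. Then $V=0$ for $\xi\leq0$.
Up to the first jump a stopping time is deterministic, so for $\xi\geq0$ dynamic programming gives
\[V(\xi,\tau)=\max_{0\leq\theta\leq\tau}\Big\{(e^\xi-1)1_{\{\theta=0\}}+
\int_\theta^\tau\big(\lambda V(\xi-\delta,s)-re^{ks}\big)\,ds\Big\}.\]
If $V(\xi-\delta,\cdot)$ is non-increasing, then the integral is convex in $\theta$ and the maximum is attained at
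an endpoint. Using this first for $\xi\leq\delta$ and then for $\xi\leq2\delta$, we find with
$I(\tau)=r(e^{k\tau}-1)/k$ that
\[V(\xi,\tau)=\Big(e^\xi-1-I(\tau)+\lambda\int_0^\tau\big(e^{\xi-\delta}-1-I(s)\big)^+ds\Big)^+,
\qquad 0\leq\xi\leq2\delta.\]
Define $\tau_0$ by $I(\tau_0)=e^\delta-1$, so that $I'(\tau_0)=de^\delta$. For small $h\geq0$ the boundary at
$\tau_0+h$ lies at $e^\xi=e^\delta(1+w)$, where
\[w+\frac{\lambda e^{-\delta}}{2r}w^2+O(w^3)=\frac dk(e^{kh}-1).\]
Solving for $w$ we obtain
\[\frac{\beta(\tau_0+h)}{\beta(\tau_0)}=(1+w)e^{-dh}
=1-\frac{d\lambda e^{-\delta}}{2}\Big(\frac dr-1\Big)h^2+O(h^3).\]
Thus $\beta$ falls below its right tangent at $\tau_0$, and it is not convex for any choice of $r$, $\lambda$ and $\delta$.
\end{example}

The positive results rest on the following two notions, of which the first is classical.

\begin{definition}
(i) A probability measure $\mu$ on $\R$, or a random variable with law $\mu$, has increasing failure rate (IFR)
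if the function $y\mapsto\mu((y,\infty))$ is log-concave.

(ii) For $f,g\in\cC$ we say that $f$ is flatter than $g$, and write $f\preceq g$, if the function
\[x\mapsto\frac{\big(g(x)-f(ax)\big)^+}{x}\]
is non-decreasing on $(0,\infty)$ for every $a>0$.
\end{definition}

The relation $\preceq$ is preserved under pointwise limits within $\cC$. Its use is that it turns information
about two boundaries into an inequality between two functions.

\begin{lemma}
\label{touch}
If $f\preceq g$ and $b_f,b_g>0$, then $f(xb_f/b_g)\leq g(x)$ for all $x\geq0$.
\end{lemma}

\begin{proof}
Let $0<a<b_f/b_g$. For $x\leq b_f/a$ we have $f(ax)=0\leq g(x)$. At the point $x=b_f/a>b_g$ the difference
$g(x)-f(ax)$ is strictly positive, and since $f\preceq g$ it stays positive for all larger $x$.
Now let $a$ increase to $b_f/b_g$.
\end{proof}

The next lemma takes the place of a count of sign changes.

\begin{lemma}
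\label{kernel}
Let $\mu$ be IFR, and let $z:\R\to\R$ be bounded and continuous with $z^+$ non-decreasing. Then the function
$w(y)=\int z(y+s)\,\mu(ds)$ is bounded and continuous, and $w^+$ is non-decreasing.
\end{lemma}

\begin{proof}
Only the last assertion needs a proof, and it is obvious if $\{z>0\}$ is empty or all of $\R$. After a translation
we may therefore assume that $z\leq0$ on $(-\infty,0]$, that $z(0)=0$ and that $z$ is non-decreasing on $[0,\infty)$.
Let $F(y)=\mu((y,\infty))$, and write $\{F>0\}=(-\infty,\omega)$ with $\omega\leq\infty$. On this interval $-\ln F$
is convex, so its right derivative $h\geq0$ is non-decreasing, and $\mu$ has the density $hF$ there.
If $y\leq-\omega$, then $w(y)\leq0$. If $y>-\omega$, then
\begin{equation}
\label{ratio}
\frac{w(y)}{F(-y)}=\int_0^\infty\frac{F(s-y)}{F(-y)}\,dz(s)
-\int_{-\infty}^0\vert z(s)\vert\, h(s-y)\frac{F(s-y)}{F(-y)}\,ds.
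\end{equation}
The quotient
\[\frac{F(s-y)}{F(-y)}=\exp\Big(-\int_0^s h(v-y)\,dv\Big)\]
is non-decreasing in $y$ for $s>0$ and non-increasing in $y$ for $s<0$, and $h(s-y)$ is non-increasing in $y$.
Hence (\ref{ratio}) is non-decreasing in $y$. On $(-\omega,\infty)$ the function $w^+$ is the product of the
positive part of (\ref{ratio}) and the non-decreasing function $F(-y)$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{ifr}
The class of IFR laws is closed under weak limits and under convolution. If (J) holds, then $\mu_{t,s}$ is IFR
for every term structure and all $t\leq s$.
\end{lemma}

\begin{proof}
The closure properties are well known, see \cite{BMP}, and we include the short argument. Under a weak limit, the
inequality defining log-concavity is retained at triples of continuity points, and then at all triples by
right-continuity. Next, let $L_1,L_2$ be independent and IFR, and let $G$ be the distribution function of a centred
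normal law. Since $G$ is increasing and log-concave, the function $z(y)=G(y)-cG(y+\eta)$ has a non-decreasing
positive part for all $c,\eta>0$. Applying Lemma~\ref{kernel} twice, we see that the same holds with $G$ replaced
by $\Phi(y)=EG(y+L_1+L_2)$. As $c$ is arbitrary, $\Phi(y)/\Phi(y+\eta)$ is non-decreasing, so $\Phi$ is log-concave.
Letting the variance of the normal law tend to zero shows that $L_1+L_2$ is IFR.

Now assume (J). Then the L\'evy measure of $\mu_{t,s}$ is carried by $(-\infty,0)$, where it has a non-decreasing
density $p$. Normal laws and point masses are IFR, so it suffices to treat the jump part. This is a weak limit of
translates of the compound Poisson laws with L\'evy densities $p_n=\min\{p,n\}$. With $\Lambda_n=\int p_n<\infty$,
such a law is in turn the limit as $m\to\infty$ of the $m$-th convolution power of
\[(1-\Lambda_n/m)\,\delta_0(dy)+m^{-1}p_n(y)\,dy.\]
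The survival function of the latter law is concave on $(-\infty,0)$ and vanishes on $[0,\infty)$, so it is log-concave.
\end{proof}

\begin{proposition}
\label{step}
If $\mu_{t,s}$ is IFR and $f\preceq g$, then $\cS_{t,s}f\preceq\cS_{t,s}g$.
\end{proposition}

\begin{proof}
Fix $a>0$. The function $z(y)=e^{-y}\big(g(e^y)-f(ae^y)\big)$ satisfies the assumptions of Lemma~\ref{kernel},
and by (\ref{share})
\[\frac{\cE_{t,s}g(x)-\cE_{t,s}f(ax)}{x}=\int z(\ln x+y)\,\mu_{t,s}(dy).\]
Thus $\cE_{t,s}f\preceq\cE_{t,s}g$. It remains to show that $f\preceq g$ implies $(f-c)^+\preceq(g-c)^+$ for every
constant $c\geq0$. We have the identity
\[\Big((g(x)-c)^+-(f(ax)-c)^+\Big)^+=\min\Big\{(g(x)-c)^+,\ \big(g(x)-f(ax)\big)^+\Big\}.\]
After division by $x$, the first entry of the minimum is non-decreasing because $g$ is convex with $g(0)=0$,
and the second because $f\preceq g$. Hence so is the minimum.
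\end{proof}

\begin{theorem}
\label{main}
Assume that all the laws $\mu_{t,s}$ are IFR, which is the case if (J) holds. Then
\begin{equation}
\label{cross}
b(t_1,T_1)\,b(t_2,T_2)\leq b(t_1,T_2)\,b(t_2,T_1)\qquad\mbox{for all }t_1\leq t_2\leq T_1\leq T_2.
\end{equation}
\end{theorem}

\begin{proof}
Write $U_i(x,t)=U(x,t,T_i)$. Since $U_1(x,T_1)=(x-K)^+$ and $U_2\geq0$, we have
\[\frac{\big(U_1(x,T_1)-U_2(ax,T_1)\big)^+}{x}=\Big(1-a-\frac{u(ax,T_1,T_2)}{x}\Big)^+.\]
The right hand side is non-decreasing in $x$, because $u$ is non-negative and non-increasing. Thus
$U_2(\cdot,T_1)\preceq U_1(\cdot,T_1)$. By Proposition~\ref{step} this relation is preserved by $\cS_\pi$ for every
partition $\pi$ of $[t_2,T_1]$, and Lemma~\ref{bermuda} gives $U_2(\cdot,t_2)\preceq U_1(\cdot,t_2)$.

If $b(t_2,T_2)=0$ there is nothing to prove. Otherwise $b(t_2,T_1)\geq b(t_2,T_2)>0$, and Lemma~\ref{touch} shows that
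\begin{equation}
\label{below}
U_2(ax,t_2)\leq U_1(x,t_2)\quad\mbox{for all $x$, where }a=\frac{b(t_2,T_2)}{b(t_2,T_1)}.
\end{equation}
The operators $\cS_\pi$ preserve inequalities and commute with dilations. A second application of
Lemma~\ref{bermuda}, now on $[t_1,t_2]$, therefore gives $U_2(ax,t_1)\leq U_1(x,t_1)$ for all $x$.
Choosing $x=b(t_1,T_1)$ we find that $a\,b(t_1,T_1)\leq b(t_1,T_2)$, which is (\ref{cross}).
\end{proof}

Inequality (\ref{cross}) says that the relative gap between the boundaries of two puts widens as time passes.
For constant parameters it is a statement about convexity.

\begin{theorem}
\label{convex}
Let $r>0$, $\sigma\geq0$ and $\lambda\geq0$ be constant, and assume (J). Then $\ln\beta$, and hence also $\beta$,
is convex on $(0,\infty)$. If $X$ has unbounded variation, that is if $\sigma>0$ or
$\lambda\int_{-1}^0\vert y\vert\,\nu(dy)=\infty$, then both functions are strictly convex.
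\end{theorem}

\begin{proof}
With $t_1=0$, $t_2=h$, $T_1=\tau+h$ and $T_2=\tau+2h$, inequality (\ref{cross}) becomes
\[\beta(\tau+h)^2\leq\beta(\tau)\,\beta(\tau+2h).\]
Thus $\ln\beta$ is midpoint convex. Being monotone, it is convex.

Suppose that $X$ has unbounded variation. Then the support of $\ln X(s)$ is all of $\R$ for each $s>0$,
see Theorem~24.10 in \cite{S}. Moreover, in the absence of dividends and upward jumps, the early exercise premium
formula of Lamberton and Mikou, Theorem~3.1 in \cite{LM2}, states that
\[u(x,\tau)=e^{-r\tau}E_x(K-X(\tau))^++rK\int_0^\tau e^{-rs}P_x\big(X(s)<\beta(\tau-s)\big)\,ds.\]
By the Markov property it follows that
\begin{equation}
\label{premium}
U(x,\tau+h)=e^{-rh}E_xU(X(h),\tau)-rK\int_0^he^{-rs}P_x\big(X(s)\geq\beta(\tau+h-s)\big)\,ds.
\end{equation}
Assume that $\ln\beta$ is affine on some interval $[\tau,\tau+2h]$ with $\tau,h>0$. Then $\beta(\theta+h)=a\beta(\theta)$
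for all $\theta\in[\tau,\tau+h]$ and a constant $a$. Put $G(x,\theta)=U(ax,\theta+h)-U(x,\theta)$. We apply
(\ref{premium}) at $(ax,\tau+h)$ and at $(x,\tau)$ and subtract. The integrals cancel, so
\[G(x,\tau+h)=e^{-rh}E_xG(X(h),\tau).\]
The left hand side vanishes for small $x>0$, while $G(\cdot,\tau)$ is continuous and, by (\ref{below}), non-positive.
Since $X(h)$ has full support, $G(\cdot,\tau)\equiv0$. Letting $x\to\infty$ we see that $a=1$, so
$u(\cdot,\tau+h)=u(\cdot,\tau)$.

This is impossible. Indeed, any stopping time $\gamma\leq\tau$ can be changed to $\tau+h$ on the event
$\{X(\gamma)\geq K\}$. This increases the expected discounted pay-off by at least
\[e^{-r(\tau+h)}E_x\big[(K-X(\tau+h))^+1_{\{X\geq K\text{ on }[0,\tau]\}}\big],\]
a number which does not depend on $\gamma$ and is positive for large $x$. Hence $\ln\beta$ is strictly convex,
and so is $\beta$.
\end{proof}

\begin{remark}
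It follows that $\beta$ is locally Lipschitz and almost everywhere twice differentiable, also in the pure jump
models covered by (J). Convexity also allows asymptotic formulas to be differentiated. For example, if $\sigma>0$
and the jumps have bounded variation, then $K-\beta(\tau)\sim\sigma K\sqrt{\tau\vert\ln\tau\vert}$ as $\tau\to0$,
see Section~4 in \cite{LM2}. Under (J) the monotone density theorem then shows that the one-sided derivatives satisfy
$\beta'(\tau)\sim-\frac12\sigma K\sqrt{\vert\ln\tau\vert/\tau}$.
\end{remark}

\begin{remark}
For a Bermudan put with constant parameters, $r>0$ and exercise dates a distance $h$ apart, the proof of
Theorem~\ref{main} needs no passage to the limit and uses only that $\mu_{0,h}$ is IFR. The critical prices then
form a log-convex sequence. This applies to some models with jumps in both directions, such as the variance gamma
model when $h$ is so large that $\mu_{0,h}$ has a log-concave density.
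\end{remark}

\section{Monotonicity in the model parameters}
\label{monotonicity}

The ordering $\preceq$ also gives information about mis-specified models. Suppose that an agent uses the
model (\ref{X}), whereas the true stock price is $\tilde X=XZ$. Here $Z$ is independent of $X$, starts at $1$ and solves
an equation of the form (\ref{X}) with zero interest rate and with any volatility, intensity and L\'evy measure
satisfying (M1)-(M2). Thus the agent may underestimate the volatility, and may overlook jumps of arbitrary size and
direction. We write $\tilde u$, $\tilde U$ and $\tilde b$ for the quantities belonging to $\tilde X$.

\begin{theorem}
\label{mon}
Assume that the L\'evy measure of $X$ satisfies (J). Then $\tilde b\leq b$, and the following holds.
\begin{itemize}
\item[i)] If $\tilde b(t,T)>0$ and $c=b(t,T)/\tilde b(t,T)$, then for all $x$
\[u(x,t,T)\leq\tilde u(x,t,T)\leq u(cx,t,T)+(c-1)x.\]
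\item[ii)] If $Z$ is constant on $[t_1,t_2]\subset[0,T]$, then
$b(t_1,T)\,\tilde b(t_2,T)\leq\tilde b(t_1,T)\,b(t_2,T)$.
\end{itemize}
\end{theorem}

\begin{remark}
The lower bound in i) is of the kind found in \cite{BJ}, \cite{ET1} and \cite{P}. The point here is the upper bound,
by which the error in the boundary controls the error in the price at every stock price. It applies in particular when
$X$ is the Black-Scholes model and $\tilde X$ has arbitrary jumps. Part ii) says that the relative effect on the
boundary of a future mis-specification fades monotonically with the distance to it.
\end{remark}

\begin{proof}
Primes denote right derivatives. For $g\in\cC$, define $\Gamma_g$ on $[0,\infty)$ by $\Gamma_g(g(x))=xg'(x)$,
$x\geq b_g$. Since $g$ is convex, $\Gamma_g(p)-p$ is non-decreasing and right-continuous. We claim that for $f\in\cC$
\begin{equation}
\label{gamma}
f\preceq g\quad\Longleftrightarrow\quad xf'(x)\leq\Gamma_g(f(x))\ \mbox{ for all }x>0.
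\end{equation}
Indeed, at a point where $g(x)>f(ax)$ the right derivative of $(g(x)-f(ax))/x$ is $x^{-2}$ times
\begin{equation}
\label{der}
\big(\Gamma_g(g(x))-g(x)\big)-\big(axf'(ax)-f(ax)\big).
\end{equation}
The condition in (\ref{gamma}) makes this non-negative, and so it implies $f\preceq g$. Conversely, let $f\preceq g$
and $v>0$. Then (\ref{der}) is non-negative whenever $g(x)>f(v)$ and $a=v/x$. Letting $g(x)$ decrease to $f(v)$
we get $vf'(v)\leq\Gamma_g(f(v))$.

Call $g\in\cC$ regular if $H(y)=g'(e^y)$ is the distribution function of $-L$ for some IFR variable $L$.
The function $(x-K)^+$ is regular. The operator $\cE_{t,s}$ adds to $L$ an independent variable with law $\mu_{t,s}$,
and passing from $g$ to $(g-\kappa)^+$, $\kappa>0$, replaces $L$ by its minimum with a constant. By Lemma~\ref{ifr},
$\cS_{t,s}$ therefore preserves regularity. If $g$ is regular, then $H$ is log-concave, and
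\[\Gamma_g'(g(e^y))=1+(\ln H)'(y),\qquad e^y>b_g,\]
shows that $\Gamma_g$ is concave.

Let $R=Z(s)/Z(t)$ and $\cR f(x)=Ef(xR)$. The operator corresponding to $\cS_{t,s}$ in the true model is
$\cS_{t,s}\cR$. If $g$ is regular and $f\preceq g$, then by (\ref{gamma}) and Jensen's inequality
\[x(\cR f)'(x)=E\big[xRf'(xR)\big]\leq E\,\Gamma_g(f(xR))\leq\Gamma_g(\cR f(x)).\]
Thus $\cR f\preceq g$, and Proposition~\ref{step} gives $\cS_{t,s}\cR f\preceq\cS_{t,s}g$. Also $\cR f\geq f$,
since $f$ is convex and $ER=1$. We start from $f=g=(x-K)^+$, iterate along a partition of $[t,T]$ and apply
Lemma~\ref{bermuda} in both models. This yields
\[U(\cdot,t,T)\leq\tilde U(\cdot,t,T)\qquad\mbox{and}\qquad\tilde U(\cdot,t,T)\preceq U(\cdot,t,T).\]
The first relation gives $\tilde b\leq b$ and the lower bound in i). The second gives
$\tilde U(x,t,T)\leq U(cx,t,T)$ by Lemma~\ref{touch}, which is the upper bound. In case ii) the two models have the
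same operators on $[t_1,t_2]$. The last inequality is then carried from $t_2$ to $t_1$ with the same constant $c$,
and we conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\section{Necessity of the condition on the jumps}
\label{necessity}

We next show that (J) describes exactly the jump structures for which Theorem~\ref{main} holds.

\begin{theorem}
\label{iff}
For a measure $\nu$ satisfying (M2) the following are equivalent.
\begin{itemize}
\item[i)] Condition (J) holds.
\item[ii)] For every term structure, all the laws $\mu_{t,s}$ are IFR.
\item[iii)] For every term structure, the exercise boundary satisfies (\ref{cross}).
\end{itemize}
\end{theorem}

\begin{remark}
The left derivative of the price of a European call is $\mu_{t,T}((\ln(K/x),\infty))$. Thus ii) says that the delta of
every call is a log-concave function of the log-price.
\end{remark}

\begin{proof}
By Lemma~\ref{ifr} and Theorem~\ref{main} it only remains to show that iii) implies i). Given $\rho,v>0$, consider
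the term structure
\[(r,\sigma^2,\lambda)=\left\{\begin{array}{ll}
(\rho,0,0) & \mbox{on }[0,1)\\
(0,v,v) & \mbox{on }[1,2)\\
(0,1,0) & \mbox{on }[2,\infty).\end{array}\right.\]
For $\ep\geq0$, let $C_\ep(x)=E(xM(1,2+\ep)-K)^+$. Since $v>0$, this function is smooth in $(x,\ep)$, has a positive
$x$-derivative, maps $(0,\infty)$ onto itself and satisfies $\partial_\ep C_\ep=\frac12x^2C_\ep''$.
The interest rate vanishes after time $1$, so $U(\cdot,1,2+\ep)=C_\ep$ by Lemma~\ref{bermuda}.
On $[0,1]$ the stock is deterministic, and $\cS_\pi=\cS_{t,1}$ for every partition $\pi$ of $[t,1]$.
With $D=e^{-\rho(1-t)}$ we thus have for $t<1$
\[U(x,t,2+\ep)=\big(DC_\ep(x/D)-K(1-D)\big)^+,\qquad b(t,2+\ep)=DC_\ep^{-1}(p),\]
where $p=K(1/D-1)$ is decreasing in $t$. By (\ref{cross}), and since $\rho$ is arbitrary, the ratio
$C_\ep^{-1}(p)/C_0^{-1}(p)$ is non-decreasing in $p\in(0,\infty)$. Hence the same is true of
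\[\partial_\ep\ln C_\ep^{-1}(p)\Big\vert_{\ep=0}=-\frac{xC_0''(x)}{2C_0'(x)},\qquad x=C_0^{-1}(p).\]
This means that $C_0'(e^y)$ is log-concave, so $\mu_{1,2}$ is IFR.

Write $F_v(y)=\mu_{1,2}((y,\infty))$ to show the dependence on $v$. The law $\mu_{1,2}$ is that of a fixed L\'evy
process at time $v$, with L\'evy measure $\nu^*(dy)=e^y\nu(dy)$. By Corollary~8.9 in \cite{S}, as $v\to0$,
\[\frac{1-F_v(y)}{v}\to\nu^*((-\infty,y])\quad(y<0),\qquad\frac{F_v(y)}{v}\to\nu^*((y,\infty))\quad(y>0),\]
provided that $y$ is not an atom of $\nu^*$. In particular, the convex functions $-v^{-1}\ln F_v(y)$ converge to
$\nu^*((-\infty,y])$ for all but countably many $y<0$. The limit is right-continuous, and hence convex on $(-\infty,0)$.
Thus $\nu^*$ has a non-decreasing density there. For $y>0$, log-concavity gives
\[F_v(-y)F_v(3y)\leq F_v(y)^2=O(v^2).\]
Since $F_v(-y)\to1$, it follows that $F_v(3y)/v\to0$. As $y>0$ is arbitrary, $\nu^*((0,\infty))=0$.
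\end{proof}

\section{Models with upward jumps}
\label{upward}

The term structure used in the previous proof is rather special. In this section we show that in a jump-diffusion,
upward jumps destroy convexity already for constant parameters. They play the role which dividends play in \cite{CCC},
and the choice of interest rate below is suggested by that paper. We take $\lambda=1$, so that the intensity is included in $\nu$.

\begin{theorem}
\label{up}
Let $\sigma>0$ be constant, let $\nu$ be finite with $\nu((0,\infty))>0$, and put
\[r_0=\int_0^\infty(e^z-1)\,\nu(dz).\]
Then there is a number $r_1<r_0$ such that $\beta$ is not convex on $(0,\infty)$ for any constant interest rate
$r\in(r_1,r_0)$.
\end{theorem}

\begin{proof}
By homogeneity we may take $K=1$. The function
\[\varphi(y)=\int(e^{y+z}-1)^+\,\nu(dz)\]
is convex and non-decreasing with $\varphi(0)=r_0$. On an interval to the left of $0$ its derivative is bounded
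and at least $2c$, for some $c>0$. The rates just below $r_0$ can therefore be written as $r=\varphi(-\ep)$ with small
$\ep>0$. Throughout the proof $\ep$ is sufficiently small, and $C$ denotes constants which do not depend on $\ep$. Put
\[\ell=\ln\frac1\ep,\qquad\tau_1=\frac{\ep^2}{32\sigma^2\ell},\qquad\tau_2=512\,\tau_1,\qquad\eta=\frac1{2048}.\]
We will show that
\begin{equation}
\label{three}
\beta(0+)\leq e^{-\ep},\qquad\beta(\tau_2)\leq e^{-2\ep},\qquad\beta(\tau_1)\geq e^{-(1+2\eta)\ep}.
\end{equation}
If $\beta$ were convex, then the first two bounds would give
\[\beta(\tau_1)\leq\tfrac{511}{512}e^{-\ep}+\tfrac1{512}e^{-2\ep}=1-(1+4\eta)\ep+O(\ep^2),\]
which contradicts the third.

Let $V(y,\tau)=U(e^y,\tau)$ and $k=r+\nu(\R)$. Until the first jump, the log-price started at $y$ equals
$Y(s)=y+ms+\sigma W(s)$, where $m=r-\sigma^2/2-\int(e^z-1)\,\nu(dz)$ is bounded uniformly in $\ep$.

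We begin with the upper bounds. Waiting until maturity shows that
\begin{equation}
\label{european}
V(y,\tau)\geq e^{-r\tau}E_{e^y}(X(\tau)-1)^+-r\tau.
\end{equation}
Restricting to the event of exactly one jump and using Fatou's lemma, we get
$\liminf_{\tau\to0}V(y,\tau)/\tau\geq\varphi(y)-r$. This is positive for $y>-\ep$, so $\beta(0+)\leq e^{-\ep}$.
Restricting instead to the event that there is no jump and that $\sigma W(\tau_2)\geq4\ep$, we get
\[V(-2\ep,\tau_2)\geq e^{-k\tau_2}\ep\, P\big(W(1)\geq\sqrt\ell\,\big)-r\tau_2=\ep^{3/2+o(1)}-O(\ep^2)>0.\]
This is the second bound in (\ref{three}).

For the third bound we need a representation of $V$. The discounted option price is a martingale up to the first
entry into the exercise region or maturity, whichever comes first, see \cite{P} or \cite{PS}. Given $l>y$, let
\[\gamma=\tau\wedge\inf\{s\geq0:Y(s)=l\mbox{ or }V(Y(s),\tau-s)=0\}.\]
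We stop the discounted option and stock prices at the minimum of $\gamma$ and the first jump time, and integrate out
the time and size of that jump, which are independent of $W$. The result is
\begin{equation}
\label{rep}
V(y,\tau)=E\Big[e^{-k\gamma}V(Y(\gamma),\tau-\gamma)+\int_0^\gamma e^{-ks}f(Y(s),\tau-s)\,ds\Big],
\end{equation}
where $f(y,\tau)=\int V(y+z,\tau)\,\nu(dz)-r$. If $l\leq0$, then the first term vanishes unless $Y(\gamma)=l$.
By (\ref{price}) and optional sampling we have for $\tau\leq1$
\[u(x,\tau)\leq E\big(1-xM(0,\tau)\big)^+\leq(1-x)^++E\big(1-M(0,\tau)\big)^+\leq(1-x)^++C\sqrt\tau.\]
Hence $V(y,\tau)\leq(e^y-1)^++C\sqrt\tau$, and
\begin{equation}
\label{source}
f(y,\tau)\leq\varphi(y)-\varphi(-\ep)+C\ep/\sqrt\ell\qquad\mbox{for }\tau\leq\tau_1.
\end{equation}

First take $l=0$, $y\leq-\ep$ and $\tau\leq\tau_1$ in (\ref{rep}). We have $V(0,\cdot)\leq1$, and $f\leq C\ep$ to the
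left of $0$. The probability that $Y$ reaches $0$ by time $\tau_1$ is at most
\[P\Big(\max_{s\leq\tau_1}\sigma W(s)\geq\ep/2\Big)\leq\exp\Big(-\frac{\ep^2}{8\sigma^2\tau_1}\Big)=\ep^4.\]
Consequently
\begin{equation}
\label{small}
V(y,\tau)\leq\ep^4+C\ep\tau_1\leq C\ep^3/\ell\qquad\mbox{for }y\leq-\ep,\ \tau\leq\tau_1.
\end{equation}

Next take $l=-(1+\eta)\ep$ and $y_0=-(1+2\eta)\ep$. By (\ref{source}) we have $f(y,\tau)\leq-c\eta\ep$ for $y\leq l$
and $\tau\leq\tau_1$. The function
\[w(y)=\frac{c\eta\ep}{2\sigma^2}\big((y-y_0)^+\big)^2\]
has a Lipschitz derivative and satisfies $\frac12\sigma^2w''+mw'-kw\leq c\eta\ep$ almost everywhere on $(-\infty,l]$.
Moreover $w(l)=c\eta^3\ep^3/(2\sigma^2)$, so (\ref{small}) shows that $V(l,\tau)\leq w(l)$ for $\tau\leq\tau_1$.
Now (\ref{rep}) and It\^o's formula give
\[V(y_0,\tau_1)\leq E\Big[e^{-k\gamma}w(Y(\gamma))-c\eta\ep\int_0^\gamma e^{-ks}\,ds\Big]\leq w(y_0)=0.\]
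Thus $\beta(\tau_1)\geq e^{y_0}$, which completes the proof of (\ref{three}).
\end{proof}

Theorem~\ref{up} applies to the model of Merton \cite{M}, in which $\nu$ is a multiple of a normal law, and to the
double exponential model of Kou \cite{K}. Together with Theorem~\ref{convex} it gives the following dichotomy.

\begin{corollary}
Let $\sigma>0$ be constant, and let $\nu$ be a finite measure such that $e^y\nu(dy)$ has a non-decreasing density on
$(-\infty,0)$. Then the exercise boundary is convex for every constant interest rate $r>0$ if and only if the stock
has no upward jumps.
\end{corollary}

\begin{remark}
For $r\geq r_0$ the boundary tends to the strike at maturity, see \cite{LM1}, and the mechanism behind
Theorem~\ref{up} is absent. Our results do not decide whether the boundary in Kou's model is convex for such rates.
By Theorem~\ref{iff}, a proof would have to make essential use of the parameters being constant.
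\end{remark}

\end{document}
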